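\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\A{\mathcal{A}}
\def\L{\mathcal{L}}
\def\O{\mathcal{O}}
\def\bF{\mathbf{F}}
\def\bQ{\mathbf{Q}}
\def\bR{\mathbf{R}}
\def\bu{\mathbf{u}}
\def\ba{\mathbf{a}}
\def\Re{\mathop{\rm Re}}

\begin{document}

\title{Stable traveling spots in 2-component reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A traveling spot is a pattern on $\RR^n$, $n\geq 2$, that is localized in all directions and moves with a constant nonzero velocity. In the classical 2-component reaction-diffusion models such spots tend to be unstable, and they are usually stabilized by a global feedback or by a third component. The evidence that 2 components can suffice has been formal or numerical. We prove that they do. For every $n \geq 2$ and every pair of positive diffusion coefficients, equal coefficients included, there is an open set of reaction terms, containing polynomials, for which the system has an exponentially localized traveling spot. This spot is exponentially stable up to a change of position and direction, and so is any configuration of finitely many well-separated spots that move apart. The reaction terms are organized around a non-vertical graph in the plane of the two components. Their values on the graph determine a standing spot, their transverse derivatives control its spectrum, and a cubic transverse term makes its bifurcation into traveling spots supercritical.
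\end{abstract}

\section{Introduction}
\label{s:Intro}

This paper is concerned with fully localized moving patterns in
\begin{equation}
\label{e:RDE}
\left\{
\begin{array}{rcl}
U_t &=& d_1 \Delta U + F(U,V)\\
V_t &=& d_2 \Delta V + G(U,V)
\end{array}
\right.
\end{equation}
where $x \in \RR^n$, $n \geq 2$, and $F$, $G$ are smooth and vanish at the background state $(0,0)$. We label the components so that $0 < d_1 \leq d_2$, and write $\bu = (U,V)$, $\bF = (F,G)$, $D = {\rm diag}(d_1,d_2)$. A traveling spot is a nontrivial solution $\bu = \Phi(x - ct e_1)$ with $c > 0$ and $\Phi(x) \to 0$ as $|x| \to \infty$. We ask whether such a solution can be stable.

For $n=1$, stable traveling pulses are classical \cite{Jon84}. For $n \geq 2$ a spot must also keep its width, and in simulations of the basic activator-inhibitor model moving spots tend to spread sideways. Krischer and Mikhailov \cite{KM94} suppressed this by a global feedback. Schenk, Or-Guil, Bode and Purwins \cite{SOBP97} used a second inhibitor, which also allows several spots to coexist, and their 3-component model has become the standard setting of the subject (see \cite{NX22,vHS11,vHS14} and the references therein). Van Heijster and Sandstede \cite{vHS11} motivate its analysis by the observation that localized traveling patterns are absent or unstable in the usual planar 2-component models. In \cite{vHS14} they combine formal analysis, center manifold reduction and numerical continuation to find stable traveling spots in the 3-component model, and note that this does not seem possible in its 2-component version.

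There is also evidence that the third component is dispensable. Closest to the present work is Pismen's study \cite{Pis01} of the sharp interface limit of the planar FitzHugh-Nagumo system. A formal expansion, with a numerical check of the decisive sign, predicts stable traveling spots for finely tuned parameters. Munafo \cite{Mun15} observed robust moving localized patterns in simulations of the Gray-Scott model. On the rigorous side, traveling spots have been constructed for a limiting free boundary problem \cite{CKN14}, and there are reduction theories for the motion and interaction of localized patterns that take the spectrum as a hypothesis \cite{EMN06,SSW97,ZM09}. However, we know of no reaction-diffusion system on $\RR^n$, $n \geq 2$, with any number of components, for which a stable traveling spot has been proved to exist.

Our main result, Theorem \ref{t:main}, answers the question for all dimensions and all diffusion coefficients:
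\begin{quote}
{\it For every $n \geq 2$ and all $d_1, d_2 > 0$ there are polynomials $F$ and $G$ for which (\ref{e:RDE}) has an exponentially localized, nonlinearly stable traveling spot. This persists under small perturbations of $F$ and $G$, and arbitrarily many of these spots can coexist in a stable way.}
\end{quote}
For $d_1 < d_2$ the system can be chosen to be of activator-inhibitor type. The case $d_1 = d_2$ shows that even a difference in diffusion is unnecessary.

The starting point is an idea from Doelman's study of slow localized patterns \cite{Doe21}. If a pattern lies on a non-vertical graph in the $(U,V)$-plane, then its existence is decided by the reaction terms on that graph. Its stability is not. Eliminating one component gives a scalar eigenvalue problem that is nonlinear in the eigenvalue and involves the derivatives of the reaction terms transverse to the graph. These can be tuned without changing the pattern \cite[Remark 3.6]{Doe21}, and they can cause a bifurcation into traveling waves. In \cite{Doe21} the graph is a slow manifold, and the mechanism yields stable 1-dimensional pulses that consist of two weakly interacting fronts. The regular slow pulses of \cite{Doe21} are unstable, because the reduced operator is of Sturm-Liouville type and has its ground state above the translational mode.

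We use an exact graph and retain the diffusion of the eliminated component. The reduced operator is then nonlocal, and this obstruction disappears. As an illustration, let $Q$ be a localized solution of $\Delta Q + f(Q) = 0$, let $L = \Delta + f'(Q)$, and take
\begin{equation}
\label{e:FGintro}
F = d_1 \left[ f(U) + (\beta + g)(U-V) \right], \qquad G = d_2 \left[ f(U) + (\beta - f'(U))(U-V) \right].
\end{equation}
Then $(Q,Q)$ is a standing spot for all $\beta$ and $g$. The linearization about it is $A(L)$, where
\begin{equation}
\label{e:Anu}
A(\nu) = \begin{pmatrix} d_1(\nu + \beta + g) & -d_1(\beta+g) \\ d_2 \beta & d_2(\nu - \beta) \end{pmatrix},
\qquad
\begin{array}{l}
\det A(\nu) = d_1 d_2 \, \nu (\nu + g), \\[1mm]
{\rm tr}\, A(\nu) = (d_1+d_2)\nu + d_1 g - (d_2-d_1)\beta.
\end{array}
\end{equation}
If $d_1 < d_2$, $g > 0$ and $\beta$ is large, only spectrum of $L$ in $[-g,0]$ can be neutral or unstable for $A(L)$. The positive eigenvalues of $L$ have become harmless. We choose for $Q$ a radial profile with two weakly interacting concentric fronts, so that the first negative eigenvalue $-g$ of $L$ belongs to the displacement of one front relative to the other. This is the mode that sets the spot in motion.

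In section \ref{s:Ex} we construct such marginally stable standing spots, first for $d_1<d_2$ and then, by a different argument, for $d_1 = d_2$. Traveling spots bifurcate from them by Theorem \ref{t:ex}. Spectral and nonlinear stability are the subject of section \ref{s:Stab}, and section \ref{s:Disc} discusses what remains open.

\begin{remark}
\label{r:scalar}
The number of components is optimal. For a scalar equation, multiplying the profile equation by $\partial_1 \Phi$ and integrating gives $c \int (\partial_1 \Phi)^2 dx = 0$. Thus there are no exponentially localized traveling spots, stable or not.
\end{remark}

\begin{remark}
\label{r:credit}
Several other ingredients have predecessors. A coupling that vanishes on the solution it stabilizes is the principle of Pyragas control \cite{Pyr92}. The operator of Lemma \ref{l:ring} has the skew-gradient structure studied by Yanagida \cite{Yan02}. Theorems \ref{t:ex} and \ref{t:spec} follow the pattern of bifurcation and exchange of stability in \cite{CR73}. Theorem \ref{t:nonlin} is in the spirit of \cite{SSW97,Wri09,ZM09}, and we include a direct proof. The new part is the construction of systems that satisfy its hypothesis.
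\end{remark}

\section{Existence}
\label{s:Ex}

We work in the space $X = C_0(\RR^n;\RR^2)$ of continuous functions that vanish at infinity, with the supremum norm. The operator $D\Delta$, with domain $Y = \{w \in X: \Delta w \in X\}$, generates an analytic semigroup on $X$, and first derivatives are relatively bounded with bound $0$. By $X^{\rm s}$ and $Y^{\rm s}$ we denote the subspaces of functions that are invariant under all orthogonal maps fixing $e_1$. We call a real $2 \times 2$ matrix $J_\infty$ a {\it stable background} if all eigenvalues of $J_\infty - k^2 D$ have negative real part for all $k \in \RR$. This is an open condition. From now on, a {\it traveling spot} is a solution $0 \neq \Phi \in Y^{\rm s}$ of
\begin{equation}
\label{e:TW}
D \Delta \Phi + c\, \partial_1 \Phi + \bF(\Phi) = 0
\end{equation}
with $c > 0$, where $\bF(0) = 0$ and $\bF'(0)$ is a stable background. By Lemma \ref{l:decay} and interior elliptic estimates, $\Phi$ and its derivatives decay exponentially.

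Let $r = |x|$. On {\it sector} $m$, the functions $w(r)$ times a spherical harmonic of degree $m$, the Laplacian acts as
\[
\Delta_\ell = \partial_r^2 + \frac{n-1}{r} \partial_r - \frac{\ell}{r^2}, \qquad \ell = \ell_m = m(m+n-2).
\]
Multiplicities within a sector refer to the profiles $w(r)$, and inner products and norms of profiles are those of $L^2(r^{n-1}dr)$. We write $\hat w = w(r) x_1/r$ and scale the inner product of $L^2(\RR^n)$ so that $\langle \hat v, \hat w \rangle = \langle v, w \rangle$.

\subsection{Critical operators and standing spots}
\label{ss:crit}

We first construct the linearization, and afterwards the system to which it belongs.

\begin{definition}
\label{d:crit}
Let $J(r)$ be a smooth real $2 \times 2$ matrix function that is constant near $r=0$ and equal to a stable background for large $r$. The operator $\A = D\Delta + J(r)$ is {\it critical} if
\\
{\bf (i)} its only spectrum in $\{\Re \la \geq 0\}$ is the semisimple eigenvalue $0$;
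\\
{\bf (ii)} its kernel has a basis $\phi(r)x_j/r$, $\chi(r) x_j/r$, $j = 1,\dots,n$, where the first component of $\phi$ satisfies $\phi_1(r) > 0$ for all $r>0$.
\end{definition}

\noindent
By Lemma \ref{l:decay}, the spectrum in $\{\Re \la \geq 0\}$ of any operator of this form consists of isolated eigenvalues with exponentially decaying generalized eigenfunctions. Thus it does not matter whether (i) and (ii) are verified in $X$ or in $L^2$.

\begin{lemma}
\label{l:realize}
Let $\A$ be critical and let $\bQ = (Q_1,Q_2) = \int_r^\infty \phi(\tilde r)\, d\tilde r$. There is a smooth $\bF : \RR^2 \to \RR^2$ with $\bF(0) = 0$ such that $D \Delta \bQ + \bF(\bQ) = 0$ and $\bF'(\bQ(r)) = J(r)$.
\end{lemma}

\noindent
Note that $Q_1$ is strictly decreasing. Hence $U = Q_1(r)$ has a smooth inverse $r(U)$ on $(0,Q_1(0))$, and the spot lies on the graph $V = h(U) = Q_2(r(U))$.

\medskip\noindent
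{\bf Proof of Lemma \ref{l:realize}.} Since $\hat\phi$ is smooth, $\phi$ has a smooth odd extension, so $\bQ$ is a smooth radial function with $\partial_1 \bQ = -\hat \phi$. Let $\bR(r) = -D \Delta \bQ$. Then $\A \hat\phi = 0$ gives $\bR' = J \bQ'$. For $0 < U < Q_1(0)$ we define
\[
\bF(U,V) = \bR(r) + J(r) \left[ \begin{pmatrix} U \\ V \end{pmatrix} - \bQ(r) \right], \qquad r = r(U).
\]
Then $\bF(\bQ) = \bR$, and $\bF'(\bQ) = J$ because $\bR' - J\bQ' = 0$. Where $J$ is constant, so is $\bR - J \bQ$, and for large $r$ this constant is $0$. Thus $\bF$ is linear for $U$ near $0$ and affine for $U$ near $Q_1(0)$. We extend it to $\RR^2$ by the same linear and affine expressions. \hfill $\Box$

\subsection{$d_1 < d_2$: two weakly interacting fronts}
\label{ss:unequal}

\begin{lemma}
\label{l:unequal}
If $d_1 < d_2$, there is a critical operator for which $J_{11}$, $J_{21}$, $-J_{12}$ and $-J_{22}$ are bounded below by a positive constant.
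\end{lemma}

\noindent
{\bf Proof.} Let $\Omega$ be the union of the shells $S_1 = \{1<r<2\}$ and $S_2 = \{3<r<4\}$, and let $\Lambda_i$ be the lowest Dirichlet eigenvalue of $-\Delta$ on $S_i$ in sector $1$. In the sectors $m \geq 2$ all eigenvalues are larger than $\Lambda_i$. We claim that $\Lambda_i$ is not an eigenvalue in sector $0$ either. The lowest eigenvalue in that sector is smaller than $\Lambda_i$, so an eigenfunction $y(r)$ for $\Lambda_i$ would have an interior zero. Then $y'$ would have two interior zeros. Since $-\Delta_{\ell_1} y' = \Lambda_i y'$, the number $\Lambda_i$ would be a sector $1$ Dirichlet eigenvalue of a strictly smaller shell. This contradicts strict domain monotonicity.

Choose $p_0 \in C_c^\infty((0,\infty))$ with $p_0 = \Lambda_i$ on $S_i$. The Dirichlet operator $\Delta + p_0$ on $\Omega$ has a $2n$-dimensional kernel. It lies in sector $1$, where $0$ is the largest eigenvalue. We now replace the boundary conditions by a barrier $-MW(r)$ as in Lemma \ref{l:barrier}. For large $M$, the spectrum of $\Delta + p_0 - MW$ in a fixed neighborhood of $0$ consists of the two largest eigenvalues $\nu_+ \geq \nu_-$ of sector $1$, and $\nu_\pm \to 0$ as $M \to \infty$. The largest eigenvalue of a Sturm-Liouville operator is simple and has a positive eigenfunction, so $g = \nu_+ - \nu_- > 0$. Fix a large $M$ and set
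\[
L = \Delta + p, \qquad p = p_0 - MW - \nu_+ .
\]
Then $\sigma(L) \cap [-g,0] = \{-g,0\}$. Both eigenvalues occur only in sector $1$, where they are simple, and the profile $\varphi$ belonging to $0$ is positive.

Let $\A = A(L)$ with $A$ as in (\ref{e:Anu}), so that $J(r) = A(p(r))$. Take $\beta > \sup |p|$ so large that ${\rm tr}\, A(\nu) < 0$ for all $\nu \leq \sup p$. The entries of $J$ then have the stated signs. For $\nu \in \sigma(L) \setminus \{-g,0\}$ we have $\det A(\nu) > 0$, so both eigenvalues of $A(\nu)$ have negative real part. This covers $\nu = p(\infty) - k^2$, so the background is stable. For $\nu \in \{-g,0\}$, the matrix $A(\nu)$ has one negative and one zero eigenvalue. By the spectral theorem for $L$, $\A$ is unitarily equivalent to multiplication by $A(\nu)$, $\nu \in \sigma(L)$. Hence $\A$ is critical, with $\phi = (\varphi,\varphi)$. \hfill $\Box$

\medskip\noindent
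For this operator, Lemma \ref{l:realize} yields precisely the reaction terms (\ref{e:FGintro}).

\subsection{$d_1 = d_2$: different radii instead of different diffusion}
\label{ss:equal}

If $d_1 = d_2$, the trace in (\ref{e:Anu}) does not depend on $\beta$ and the above construction fails. However, the angular part $-\ell/r^2$ of the Laplacian is stronger at smaller radii. An inhibitor that is concentrated slightly inside the activator therefore acts as if it diffuses faster. We first realize this on a single shell with Dirichlet conditions. Since we may multiply $\A$ by a positive constant, we take $d_1 = d_2 = 1$. We identify $r$-intervals with shells and extend functions on them by $0$.

\begin{lemma}
\label{l:ring}
There is an interval $I = (r_-,r_+)$, $0 < r_- < 1 < r_+$, with the following property. For all sufficiently small $\eps>0$ and $I_\eps = (1-\eps,1+\eps)$, there are $q \in C^\infty(\overline{I_\eps})$ and $b \in C_c^\infty(I_\eps)$ such that the Dirichlet operator
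\[
\A^{(1)} = \begin{pmatrix} \Delta + q & -b \\ b & \Delta \end{pmatrix} \quad \mbox{on} \quad L^2(I_\eps) \oplus L^2(I)
\]
has no spectrum in $\{\Re \la \geq 0\}$ except for $0$. This eigenvalue occurs only in sector $1$, where it is algebraically simple. Its profile is $(w,y)$, with $w > 0$ on $I_\eps$ and $y>0$ on $I$, and the adjoint profile is $(w,-y)$.
\end{lemma}

\noindent
Eliminating the inhibitor leads to the family $\L_\rho = \Delta + q - b(\rho - \Delta)^{-1} b$, and $\la$ is an eigenvalue of $\A^{(1)}$ if it is an eigenvalue of $\L_\la$. As in \cite[section 3.1.2]{Doe21}, we control the spectrum of $\L_0$ and keep the slopes of the eigenvalue curves of $\L_\rho$ below that of the line $\la = \rho$. The latter is the role of (\ref{e:slope}).

\medskip\noindent
{\bf Proof of Lemma \ref{l:ring}.} {\it The inhibitor.} Let $I = (1-2\delta, 1+\delta)$. For real $\ell \geq 0$, let $B_\ell = -\Delta_\ell$ on $I$ with Dirichlet conditions. Let $\Gamma_\ell(r,r')$ be its Green's function with respect to $r^{n-1}dr$, and put $\gamma_\ell = \Gamma_\ell(\cdot,1)$. By the maximum principle, $0 \leq \Gamma_\ell \leq \Gamma_0$.

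In the variable $t = (r-1)/\delta$, the function $\gamma_{\ell_1}/\gamma_{\ell_1}(1)$ converges uniformly, as $\delta \to 0$, to the tent function on $[-2,1]$ with peak at $t=0$. The square of this tent function has integral $1$ and first moment $-\frac14$. Hence
\[
\|\gamma_{\ell_1}/r\|^2 = \left(1 + \tfrac12 \delta + o(\delta)\right) \|\gamma_{\ell_1}\|^2 .
\]
On the other hand, $\gamma_0 - \gamma_{\ell_1} = \ell_1 B_0^{-1}(\gamma_{\ell_1}/r^2)$ and $\|B_0^{-1}\| = \O(\delta^2)$, so $\|\gamma_0\| = (1+\O(\delta^2)) \|\gamma_{\ell_1}\|$. We can thus fix $\delta$ so small that
\begin{equation}
\label{e:b0}
b_0 \|\gamma_0\| < 1, \qquad \mbox{where} \quad b_0 = \|\gamma_{\ell_1}/r\|^{-1}.
\end{equation}
By the resolvent identity, $\partial_\ell \gamma_\ell(1) = -\|\gamma_\ell/r\|^2$ and $\partial_\ell^2 \gamma_\ell(1) = 2 \langle B_\ell^{-1}(\gamma_\ell/r^2), \gamma_\ell/r^2 \rangle > 0$. Therefore the function
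\begin{equation}
\label{e:H}
H(\ell) = \ell - \ell_1 + b_0^2 \left( \gamma_\ell(1) - \gamma_{\ell_1}(1) \right)
\end{equation}
is strictly convex with $H(\ell_1) = H'(\ell_1) = 0$. It follows that $H(\ell) > 0$ for $\ell \neq \ell_1$.

\smallskip
{\it The activator.} Let $w > 0$, $\|w\| = 1$, be the first Dirichlet eigenfunction of $-\Delta_{\ell_1}$ on $I_\eps$, with eigenvalue $\Lambda$. Choose $\theta \in C_c^\infty(I_\eps)$ with $0 \leq \theta \leq 1$ and $\langle \theta w, w \rangle \geq 1 - \eps$, and define
\[
b = b_0 \theta w, \qquad y = B_{\ell_1}^{-1}(bw) > 0, \qquad q = \Lambda + b_0 \theta y .
\]
By substitution, $(w,y)$ and $(w,-y)$ are sector $1$ profiles in the kernels of $\A^{(1)}$ and of its adjoint. As $\eps \to 0$, the measure $bw\, r^{n-1}dr$ concentrates to a point mass $b_0$ at $r=1$, so $y \to b_0 \gamma_{\ell_1}$ uniformly. The function $b$ has $L^2$-norm at most $b_0$. Estimating operator norms by Hilbert-Schmidt norms and using (\ref{e:b0}), we find for small $\eps$ and all $\ell \geq 0$ that
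\begin{equation}
\label{e:slope}
\| B_\ell^{-1} b \| \leq b_0 \sup_{r' \in I_\eps} \|\Gamma_0(\cdot,r')\| < 1, \qquad \| b B_\ell^{-1} b \| \leq b_0^2 \max \Gamma_0 .
\end{equation}
Here $b$ acts as a multiplication operator. Consider on $I_\eps$ the self-adjoint operator
\[
S_\ell = -\Delta_\ell - q + b B_\ell^{-1} b = \left[ -\Delta_{\ell_1} - \Lambda \right] + K_\ell, \qquad K_\ell = \frac{\ell - \ell_1}{r^2} - b_0 \theta y + b B_\ell^{-1} b.
\]
The operator in brackets is nonnegative, its kernel is spanned by $w$, and its next eigenvalue is of order $\eps^{-2}$. Since $y$ is uniformly bounded, $S_\ell > 0$ for all $\ell$ above a bound that is independent of $\eps$. For each of the finitely many remaining $\ell = \ell_m$, the operator $K_\ell$ is bounded uniformly in $\eps$. Thus, as $\eps \to 0$, the second eigenvalue of $S_\ell$ tends to $\infty$, and the first is $\langle K_\ell w, w \rangle + \O(\eps^2)$, which tends to $H(\ell)$ (\ref{e:H}). Moreover, $S_{\ell_1} w = 0$. We conclude for small $\eps$ that $S_{\ell_m} > 0$ for all $m \neq 1$, and that $S_{\ell_1} \geq 0$ with kernel spanned by $w$.

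\smallskip
{\it The spectrum.} The operator $\A^{(1)}$ has compact resolvent. Let $(u,v)$ be the profile of an eigenfunction in sector $m$ with $\Re \la \geq 0$, and write $\ell = \ell_m$. Then $v = (\la + B_\ell)^{-1} b u$ and $u \neq 0$. Substituting this in the first equation and taking the inner product with $u$ gives
\[
\langle S_\ell u, u \rangle + \la \left[ \|u\|^2 - \langle (\la + B_\ell)^{-1} b u, B_\ell^{-1} b u \rangle \right] = 0 .
\]
By (\ref{e:slope}), $\|(\la + B_\ell)^{-1} bu\| \leq \|B_\ell^{-1} bu\| < \|u\|$, so the bracket has positive real part. If $\langle S_\ell u, u \rangle$ were positive, we would get $\Re \la < 0$. Hence $\la = 0$, $m = 1$, and $u$ is a multiple of $w$. Finally, $\langle (w,y),(w,-y) \rangle = 1 - \|y\|^2 > 0$ by (\ref{e:slope}), so there is no Jordan chain. \hfill $\Box$

\begin{lemma}
\label{l:equal}
If $d_1 = d_2$, there is a critical operator.
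\end{lemma}

\noindent
{\bf Proof.} We combine two overlapping copies of $\A^{(1)}$. Fix $\alpha$ with $\max\{1/r_-, r_+\} < \alpha < r_+/r_-$. For small $\eps$, the intervals $I_\eps$ and $\alpha I$ have disjoint closures, as do $I$ and $\alpha I_\eps$, while $I \cap \alpha I \neq \emptyset$. Fix such an $\eps$ in Lemma \ref{l:ring}. We confine the first component to $\Omega_1 = I_\eps \cup \alpha I$ and the second to $\Omega_2 = I \cup \alpha I_\eps$. Let $J^0(r)$ be smooth, with compact support in $(0,\infty)$, and such that
\begin{gather*}
J^0_{11} = q \mbox{ on } I_\eps, \qquad J^0_{11} = 0 \mbox{ on } \alpha I, \qquad
J^0_{22} = 0 \mbox{ on } I, \qquad J^0_{22} = \alpha^{-2} q(r/\alpha) \mbox{ on } \alpha I_\eps, \\
J^0_{21} = -J^0_{12} = b(r) - \alpha^{-2} b(r/\alpha).
\end{gather*}
The Dirichlet operator $\Delta + J^0$ on $L^2(\Omega_1) \oplus L^2(\Omega_2)$ is the direct sum of $\A^{(1)}$ and a rescaled copy $\A^{(2)}$ in which the two components are interchanged. Let $\zeta^1, \zeta^2$ be the two nonnegative kernel profiles and $\zeta^{1*}, \zeta^{2*}$ the dual adjoint profiles.

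Take $0 \leq \vartheta \in C_c^\infty(I \cap \alpha I)$, $\vartheta \not\equiv 0$. For a constant real $2 \times 2$ matrix $E$, consider
\[
\A_{M,E} = \Delta + J^0 + \vartheta E - M\, {\rm diag}(W_1,W_2),
\]
with barriers $W_i$ for $\Omega_i$ as in Lemma \ref{l:barrier}, and its Dirichlet limit $\A_{\infty,E}$. The background $-M\,{\rm Id}$ is stable. The spectrum in $\{\Re \la \geq 0\}$ lies in $\{|\la| \leq \sup |J^0 + \vartheta E|\}$. So, by Lemmas \ref{l:ring} and \ref{l:barrier}, for large $M$ and small $E$ it is contained in a group of eigenvalues near $0$. This group lies in sector $1$ and has total multiplicity $2$ there. Let $P_{M,E}$ be its spectral projection, and define the real $2 \times 2$ matrix
\[
N(M,E)_{ij} = \langle \A_{M,E} P_{M,E} \zeta^j, \zeta^{i*} \rangle .
\]
Writing $\A_{M,E} P_{M,E}$ as a contour integral shows that $N(M,\cdot)$ is continuous and converges uniformly to $N(\infty,\cdot)$ near $E=0$. Moreover,
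\[
N(\infty,E)_{ij} = \langle \vartheta E P_{\infty,E} \zeta^j, \zeta^{i*} \rangle = \langle \vartheta E \zeta^j, \zeta^{i*} \rangle + \O(|E|^2).
\]
On the support of $\vartheta$, only the second components of $\zeta^1, \zeta^{1*}$ and only the first components of $\zeta^2, \zeta^{2*}$ are nonzero, and these have fixed signs. The four numbers $\langle \vartheta E \zeta^j, \zeta^{i*} \rangle$ are therefore nonzero multiples of the four different entries of $E$. Thus $N(\infty,\cdot)$ has Brouwer degree $\pm 1$ on every small ball around $0$, and there are $E_M \to 0$ with $N(M,E_M) = 0$. For large $M$ the $P_{M,E_M}\zeta^j$ span the range of $P_{M,E_M}$, and the $\zeta^{i*}$ separate its points. So $\A_{M,E_M}$ vanishes on this range. Hence $0$ is semisimple and the kernel has the form required by Definition \ref{d:crit}.

It remains to show that $\phi = P_{M,E_M}(\zeta^1 + \zeta^2)$ has $\phi_1 > 0$ for large $M$. Let $K \subset \Omega_1$ be a union of two closed shells that contains the supports of $J^0_{12}$ and $\vartheta$. We take $K$ so large that the first Dirichlet eigenvalue of $-\Delta$ on $\Omega_1 \setminus K$ exceeds $C_0 = \sup |J^0_{11}|$. We have $\phi \to \zeta^1 + \zeta^2$ in $L^2$. Since $W_1 = 0$ on $\Omega_1$, the differential equation shows that $\phi_1$ converges uniformly on $K$. So $\phi_1 > 0$ on $K$ for large $M$. Outside $K$,
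\begin{equation}
\label{e:outK}
\Delta_{\ell_1} \phi_1 + (J^0_{11} - MW_1)\phi_1 = 0 .
\end{equation}
Suppose that the negative part of $\phi_1$ is nonzero along a sequence $M \to \infty$, and call it $v_M$ after normalization in $L^2$. Multiplying (\ref{e:outK}) by $v_M$ gives $\|v_M'\|^2 + M \langle W_1 v_M, v_M \rangle \leq C_0$. As in the proof of Lemma \ref{l:barrier}, a subsequence converges in $L^2$ to some $v \in H_0^1(\Omega_1 \setminus K)$ with $\|v\| = 1$ and $\|v'\|^2 \leq C_0$. This contradicts the choice of $K$, so $\phi_1 \geq 0$. A zero of $\phi_1$ in $r>0$ would now be a double zero. By (\ref{e:outK}), $\phi_1$ would then vanish on an interval that reaches $K$, which is impossible. \hfill $\Box$

\subsection{The bifurcation into traveling spots}
\label{ss:bif}

Let $\A$ be any critical operator, with $\bF$, $\bQ$ and $h$ as in section \ref{ss:crit}. We add terms that vanish on the graph of $h$:
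\begin{equation}
\label{e:Fmu}
\bF_\mu(U,V) = \bF(U,V) + Z \left[ \mu_1 \ba_1(U) + \mu_2 \ba_2(U) \right] - \mu_3 Z^3 \ba_3(U), \qquad Z = V - h(U).
\end{equation}
Here $\ba_i \in C_c^\infty((0,Q_1(0));\RR^2)$. Thus $\bF_\mu$ is smooth, its background is that of $\bF$, and $\bQ$ is a standing spot for every $\mu$. The parameter $\mu_1$ will destabilize $\bQ$, $\mu_2$ will convert the resulting deformation into motion, and $\mu_3$ will make the bifurcation supercritical.

\begin{theorem}
\label{t:ex}
One can fix $\ba_1, \ba_2, \ba_3$ and $\mu_3$ so that the following holds. For all sufficiently small $\mu_2 > 0$ there is a threshold $\mu_1^\ast = \O(\mu_2^2)$, and for every $s \in (0,\mu_2]$ there is a value $\mu_1 = \mu_1^\ast + s^2(1+\O(\mu_2))$ at which $\bF_\mu$ has a traveling spot $\Phi$ with
\[
\|\Phi - \bQ\|_Y = \O(s), \qquad c = s \mu_2 \left(1 + \O(\mu_2)\right).
\]
\end{theorem}

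\noindent
{\bf Proof.} The derivative of $Z$ at $\bQ$ in the direction $\hat\chi$ is $\hat z$, with $z = \chi_2 - \chi_1 \phi_2/\phi_1$. We claim that $z \not\equiv 0$. Otherwise $\chi = \kappa(r) \phi$ for a scalar function $\kappa$. The first components of the equations for $\phi$ and $\chi$ then give $(r^{n-1} \phi_1^2 \kappa')' = 0$. Since $r^{n-1}\phi_1^2 \kappa' = r^{n-1}(\phi_1 \chi_1' - \chi_1 \phi_1')$ vanishes at $r=0$, $\kappa$ is constant. This contradicts the independence of $\phi$ and $\chi$.

Let $\phi^\ast, \chi^\ast$ be the profiles in the kernel of the adjoint of $\A$ that are dual to $\phi, \chi$. They are independent solutions of a linear ODE, so they are independent on every interval. On an interval where $z \neq 0$, we can therefore choose smooth compactly supported $\ba_1(r)$, $\ba_2(r)$ with
\begin{equation}
\label{e:a12}
\langle z \ba_1, \chi^\ast \rangle = \langle z \ba_2, \phi^\ast \rangle = 1, \qquad
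\langle z \ba_1, \phi^\ast \rangle = \langle z \ba_2, \chi^\ast \rangle = 0 .
\end{equation}
We set $\ba_3 = \ba_1/z^2$ and regard the $\ba_i$ as functions of $U$ through $r = r(U)$. The averages of $x_1^2$ and $x_1^4$ over the unit sphere are $\frac1n$ and $\frac{3}{n(n+2)}$, so
\begin{equation}
\label{e:a3}
\langle \hat z^3 \ba_3, \hat\chi^\ast \rangle = \tfrac{3}{n+2}.
\end{equation}

Write $\Phi = \bQ + s \hat\chi + w$, with $w \in Y^{\rm s}$ orthogonal to $\hat\phi^\ast$ and $\hat\chi^\ast$. We consider
\begin{equation}
\label{e:LS}
D \Delta \Phi + c\, \partial_1 \Phi + \bF_\mu(\Phi) = \Psi \hat\chi
\end{equation}
as an equation in $X^{\rm s}$ for $w$ and $c, \Psi \in \RR$. At $s = 0$ it is solved by $(w,c,\Psi) = 0$ for every $\mu$. At $s = \mu_1 = \mu_2 = 0$ its linearization is
\[
(w,c,\Psi) \mapsto \A w - c \hat\phi - \Psi \hat\chi .
\]
This is an isomorphism, because on $X^{\rm s}$ the eigenvalue $0$ is semisimple with eigenfunctions $\hat\phi$ and $\hat\chi$. For fixed $\mu_3$, the implicit function theorem gives $(w,c,\Psi)$ as smooth functions of small $(s,\mu_1,\mu_2)$. By uniqueness and the reflection $x_1 \to -x_1$, the functions $c$ and $\Psi$ are odd in $s$.

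Denote the coefficients of $s^k$ by $w_k$, $c_k$, $\Psi_k$. At order $s$ we have $w_1 = \O(|\mu_1| + |\mu_2|)$ and
\[
\A w_1 - c_1 \hat\phi - \Psi_1 \hat\chi + \hat z\, (\mu_1 \ba_1 + \mu_2 \ba_2) = \O(\mu_1^2 + \mu_2^2).
\]
By (\ref{e:a12}), $\Psi_1 = \mu_1 + \O(\mu_1^2+\mu_2^2)$ and $c_1 = \mu_2 + \O(\mu_1^2+\mu_2^2)$. Next, let $\mu_1 = \mu_2 = 0$. The equations at orders $s$ and $s^2$ do not involve $\mu_3$, and at order $s^3$,
\[
\A w_3 - c_3 \hat\phi - \Psi_3 \hat\chi - \mu_3 \hat z^3 \ba_3 = \mbox{terms independent of } \mu_3.
\]
By (\ref{e:a3}), $\Psi_3$ is an affine function of $\mu_3$ with slope $-3/(n+2)$. We fix $\mu_3$ so that $\Psi_3 = -1$. Then
\begin{equation}
\label{e:Psic}
\frac{\Psi}{s} = \mu_1 - s^2 + \O\left( (|\mu_1| + |\mu_2| + s^2)^2 \right), \qquad
\frac{c}{s} = \mu_2 + \O(\mu_1^2 + \mu_2^2 + s^2),
\end{equation}
and both quotients are smooth and even in $s$. Solving $\Psi/s = 0$ for $\mu_1$ by the implicit function theorem turns (\ref{e:LS}) into (\ref{e:TW}). For $0 < s \leq \mu_2$ the stated expansions follow from (\ref{e:Psic}). In particular, $c > 0$. \hfill $\Box$

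\section{Stability}
\label{s:Stab}

\subsection{Spectral stability and its persistence}
\label{ss:spec}

In the comoving frame, the linearization about a traveling spot is $\L = D\Delta + c\, \partial_1 + \bF'(\Phi)$. Applying the generators $\partial_j$ and $\Theta_j = x_1 \partial_j - x_j \partial_1$ of translations and rotations to (\ref{e:TW}) gives
\begin{equation}
\label{e:symm}
\L\, \partial_j \Phi = 0 \quad (1 \leq j \leq n), \qquad \L\, \Theta_j \Phi = c\, \partial_j \Phi \quad (2 \leq j \leq n).
\end{equation}
The $\partial_j \Phi$ are independent because $\Phi$ is localized. Since $c \neq 0$, all $2n-1$ functions $\partial_j \Phi$, $\Theta_j \Phi$ are then independent. We call $\Phi$ {\it spectrally stable} if $0$ has algebraic multiplicity exactly $2n-1$ and the rest of the spectrum of $\L$ on $X$ lies in $\{\Re \la \leq -\omega\}$ for some $\omega > 0$.

We will twice use the following standard fact. Suppose that a sectorial operator with domain $Y$ has an isolated eigenvalue $0$ of algebraic multiplicity $k$, and no other spectrum in $\{\Re \la \geq 0\}$. Then there is an $\omega > 0$ such that, after any sufficiently small perturbation in the norm of operators $Y \to X$, the spectrum in $\{\Re \la \geq -\omega\}$ consists of eigenvalues near $0$ of total multiplicity $k$. Their spectral projection depends continuously on the perturbation. This follows from a Neumann series, since the unperturbed resolvent $X \to Y$ is uniformly bounded on $\{\Re \la \geq -\omega, |\la| \geq \omega/2\}$.

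\begin{theorem}
\label{t:spec}
For sufficiently small $\mu_2$, the traveling spots of Theorem \ref{t:ex} are spectrally stable.
\end{theorem}

\noindent
{\bf Proof.} We have $\L - \A = \O(\mu_2)$ as operators $Y \to X$, so we only need to locate the $2n$ eigenvalues near $0$. By (\ref{e:symm}), at least $2n-1$ of them are $0$. It remains to find a negative one.

On $X^{\rm s}$, the spectral projection $P$ for these eigenvalues has rank $2$. We differentiate (\ref{e:LS}) with respect to $s$ at fixed $\mu$, evaluate at the traveling spot, and apply $P$:
\[
\L P \partial_s \Phi = - (\partial_s c)\, \partial_1 \Phi + (\partial_s \Psi)\, P \hat\chi .
\]
As $\mu_2 \to 0$, we have $\partial_1 \Phi \to -\hat\phi$, while $P \partial_s \Phi$ and $P\hat\chi$ both tend to $\hat\chi$. Thus $\partial_1 \Phi$ and $P\partial_s \Phi$ form a basis of $PX^{\rm s}$. In this basis $\L$ is triangular, with diagonal entries $0$ and $(1+o(1))\, \partial_s \Psi$. At the spot $\Psi = 0$, so (\ref{e:Psic}) gives
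\[
\partial_s \Psi = s\, \partial_s(\Psi/s) = -2s^2(1+o(1)) < 0 . \eqno{\Box}
\]

\begin{lemma}
\label{l:open}
Let $(\Phi,c)$ be a spectrally stable traveling spot for $\bF$, and let $B \subset \RR^2$ be the closed ball of radius $\|\Phi\|_X + 1$ around $0$. Every smooth $\tilde\bF$ with $\tilde\bF(0) = 0$ that is sufficiently close to $\bF$ in $C^2(B)$ has a spectrally stable traveling spot. It tends to $(\Phi,c)$ in $Y \times \RR$ as $\tilde \bF \to \bF$.
\end{lemma}

\noindent
{\bf Proof.} For $j \geq 2$, the functions $\partial_j \Phi$ and $\Theta_j \Phi$ change sign under $(x_2,\dots,x_n) \to -(x_2,\dots,x_n)$. Thus $0$ is an algebraically simple eigenvalue of $\L$ on $X^{\rm s}$, with eigenfunction $\partial_1 \Phi$. Hence $(w,c') \mapsto \L w + c' \partial_1 \Phi$ is an isomorphism onto $X^{\rm s}$ if $w \in Y^{\rm s}$ is restricted to the complementary spectral subspace. The left-hand side of (\ref{e:TW}) is a $C^1$ function of $\Phi$, $c$ and $\bF \in C^2(B)$, so the implicit function theorem provides the spot. The background remains stable and the speed positive. The new linearization has $2n-1$ eigenvalues near $0$, and by (\ref{e:symm}) all of them equal $0$. \hfill $\Box$

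\subsection{Nonlinear stability of one or several spots}
\label{ss:nonlin}

For a unit vector $\nu$, let $\Phi_\nu(x) = \Phi(O^{-1}x)$, where $O$ is any orthogonal map with $Oe_1 = \nu$. Then $\Phi_\nu(x - \xi - ct\nu)$ solves (\ref{e:RDE}) for every $\xi \in \RR^n$. In this subsection $\|\cdot\|$ is the supremum norm.

\begin{theorem}
\label{t:nonlin}
Let $\Phi$ be a spectrally stable traveling spot, let $N \geq 1$ and let $\kappa > 0$. There are $C, \omega, \eta, \eps_0 > 0$ such that the following holds. Let unit vectors $\nu_j$ and points $\xi_j$, $1 \leq j \leq N$, satisfy
\begin{equation}
\label{e:apart}
|\xi_i - \xi_j + ct(\nu_i - \nu_j)| \geq R + \kappa t \qquad (t \geq 0,\; i \neq j)
\end{equation}
for some $R \geq 1$, with $R = \infty$ if $N=1$. Let $\bu_0 \in X$ be such that
\[
\eps = \Big\| \bu_0 - \sum_j \Phi_{\nu_j}(\cdot - \xi_j) \Big\| + e^{-\eta R} \leq \eps_0 .
\]
Then the solution of (\ref{e:RDE}) with $\bu(0) = \bu_0$ is global. Moreover, there are unit vectors $\bar\nu_j$ and points $\bar\xi_j$ with $|\bar\nu_j - \nu_j| + |\bar\xi_j - \xi_j| \leq C \eps$ and
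\[
\Big\| \bu(t) - \sum_j \Phi_{\bar\nu_j}(\cdot - \bar\xi_j - ct\bar\nu_j) \Big\| \leq C \eps\, e^{-\omega t} \qquad (t \geq 0).
\]
\end{theorem}

\noindent
Note that for $N=1$ this is asymptotic stability against all small perturbations in $X$, without any symmetry or decay rate.

\medskip\noindent
{\bf Proof of Theorem \ref{t:nonlin}.} We cut off $\bF$ outside the ball of radius $N\|\Phi\|+1$, so that $\bF'$ and $\bF''$ are bounded and all solutions are global. The final estimate shows that the solution never leaves this ball. Choose $\eta$ with $|\Phi(x)| \leq C e^{-6\eta|x|}$. We proceed in time steps of length $T$. In the first two parts of the proof, constants $C_T$ may depend on $T$ and constants $C$ do not.

\smallskip
{\it One spot.} Let $\bu(0) = \Phi_\nu(\cdot - \xi) + v$ with $\|v\| \leq \delta$ small. We claim that there are $\nu', \xi'$ with $|\nu' - \nu| + |\xi' - \xi| \leq C\delta$ and
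\begin{equation}
\label{e:one}
\| \bu(T) - \Phi_{\nu'}(\cdot - \xi' - cT\nu') \| \leq C e^{-\omega_0 T} \delta + C_T \delta^2 ,
\end{equation}
where $\omega_0 > 0$ is fixed. By symmetry we may take $\nu = e_1$ and $\xi = 0$. Let $P$ be the spectral projection of $\L$ for the eigenvalue $0$. Since $\L$ is sectorial, $\|e^{t\L}(1-P)\| \leq Ce^{-\omega_0 t}$ for some $\omega_0>0$ \cite{Hen81}. The map $(\nu',\xi') \mapsto \Phi_{\nu'}(\cdot - \xi') \in X$ is smooth, and by (\ref{e:symm}) its derivative at $(e_1,0)$ is an isomorphism onto $PX$. So we can choose $(\nu',\xi')$ within $C\delta$ of $(e_1,0)$ such that $\Phi_{\nu'}(\cdot - \xi') = \Phi + Pv + \O(\delta^2)$.

The difference $w(t) = \bu(t) - \Phi_{\nu'}(\cdot - \xi' - ct\nu')$ has $w(0) = (1-P)v + \O(\delta^2)$. By Gronwall's inequality, $\|w(t)\| \leq C_T \delta$ on $[0,T]$. In the frame with velocity $ce_1$, the comparison spot stays within $C_T\delta$ of $\Phi$, so in that frame $\|w_t - \L w\| \leq C_T \delta^2$. Variation of constants gives (\ref{e:one}).

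\smallskip
{\it Superposition.} Let $\Phi^j(t) = \Phi_{\nu_j}(\cdot - \xi_j - ct\nu_j)$ with $|\xi_i - \xi_j| \geq \rho$ for $i \neq j$, and let $\bu(0) = \sum_j \Phi^j(0) + v$ with $\|v\| \leq \delta \leq 1$. Take a continuous partition of unity with $0 \leq \theta_j \leq 1$ and $\theta_j = 1$ on $\{|x - \xi_j| \leq \rho/3\}$. Let $\bu_j = \Phi^j + v_j$ be the solution with initial value $\Phi^j(0) + \theta_j v$.

Each $v_j$ solves a linear system $\partial_t v_j = D\Delta v_j + B_j(x,t) v_j$ with $|B_j| \leq C$. On $[0,T]$ the heat semigroup is bounded in the supremum norm with weight $e^{-6\eta|x - \xi_i|}$, and $v_j(0)$ vanishes on $\{|x - \xi_i| \leq \rho/3\}$ for $i \neq j$. Gronwall's inequality thus gives, on $[0,T]$,
\[
\|v_j\| \leq C_T \delta, \qquad \| e^{-6\eta|\cdot - \xi_i|} v_j \| \leq C_T e^{-2\eta \rho} \quad (i \neq j).
\]
Together with $|\Phi^i| \leq C_T e^{-6\eta|x-\xi_i|}$, this yields $|\bu_i| |\bu_j| \leq C_T(\delta^2 + e^{-2\eta\rho})$ for $i \neq j$. Since $\bF(0) = 0$ and $\bF''$ is bounded, $|\bF(\sum_j \bu_j) - \sum_j \bF(\bu_j)| \leq C \sum_{i<j} |\bu_i||\bu_j|$. Another application of Gronwall's inequality gives
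\begin{equation}
\label{e:sum}
\Big\| \bu(t) - \sum_j \bu_j(t) \Big\| \leq C_T \left( \delta^2 + e^{-2\eta\rho} \right) \qquad (0 \leq t \leq T).
\end{equation}

\smallskip
{\it Iteration.} Fix $T$ such that $NCe^{-\omega_0 T} \leq \frac14$, with $C$ as in (\ref{e:one}). Suppose that $\bu(kT)$ is within a small distance $\delta_k$ of a sum of spots with directions $\nu_j^k$ and positions $\xi_j^k$, at mutual distances at least $\rho_k$. By (\ref{e:sum}), and (\ref{e:one}) applied to each $\bu_j$, we get such data at time $(k+1)T$ with
\begin{equation}
\label{e:iter}
\delta_{k+1} \leq \tfrac12 \delta_k + C_1 e^{-2\eta\rho_k}, \qquad
|\nu_j^{k+1} - \nu_j^k| + |\xi_j^{k+1} - \xi_j^k - cT\nu_j^k| \leq C_1 \delta_k ,
\end{equation}
for some $C_1 \geq 1$. Let $a = \max\{\frac34, e^{-\eta\kappa T}\} < 1$. We show by induction that, for small $\eps_0$,
\[
\delta_k \leq 4C_1 \eps a^k, \qquad \rho_k \geq \tfrac12(R + \kappa kT).
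\]
This holds for $k=0$. If it holds up to $k$, then $\delta_{k+1} \leq 3C_1 \eps a^k \leq 4C_1 \eps a^{k+1}$. Summing the second inequality of (\ref{e:iter}) gives $|\nu_j^{l} - \nu_j| \leq C\eps$ and $|\xi_j^{l} - \xi_j - clT\nu_j| \leq C \eps l$ for $l \leq k+1$, with $C$ independent of $k$. By (\ref{e:apart}), the bound on $\rho_{k+1}$ follows if $4C\eps_0 \leq \kappa T$.

It now follows from (\ref{e:iter}) that $\nu_j^k$ converges to some $\bar\nu_j$, with error $\O(\eps a^k)$. Then $\xi_j^k - ckT\bar\nu_j$ has increments $\O(\eps a^k)$, so it converges to some $\bar\xi_j$ at the same rate. This proves the estimate at the times $kT$, with $e^{-\omega T} = a$. At intermediate times it follows from (\ref{e:sum}) and $\|v_j\| \leq C_T \delta_k$. \hfill $\Box$

\medskip\noindent
We can now combine the preceding results.

\begin{theorem}
\label{t:main}
Let $n \geq 2$ and $0 < d_1 \leq d_2$. There are polynomials $F$, $G$ for which (\ref{e:RDE}) has an exponentially localized, spectrally stable traveling spot $\Phi$ with speed $c>0$. This spot, and every sufficiently separated configuration of finitely many such spots that move apart, is nonlinearly stable in the sense of Theorem \ref{t:nonlin}. The same conclusions hold for all smooth reaction terms that vanish at $0$ and are sufficiently $C^2$-close to $(F,G)$ on a fixed ball. If $d_1 < d_2$, one can arrange in addition that $F_U, G_U > 0 > F_V, G_V$ on the closure of the range of $\Phi$.
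\end{theorem}

\noindent
{\bf Proof.} Lemma \ref{l:unequal} or Lemma \ref{l:equal} provides a critical operator. Lemma \ref{l:realize} and Theorems \ref{t:ex} and \ref{t:spec} then give smooth reaction terms with a spectrally stable traveling spot. These can be approximated in $C^2$, on any ball, by polynomials that vanish at $0$. By Lemma \ref{l:open}, a sufficiently good approximation has a spectrally stable traveling spot, and so do all reaction terms close to it. Theorem \ref{t:nonlin} applies to each of them. Finally, $\bF'(\Phi(x))$ can be made uniformly close to $J(r)$, so the signs follow from Lemma \ref{l:unequal}. \hfill $\Box$

\section{Discussion}
\label{s:Disc}

\subsection{Observations}

{\bf What replaces the third component.} In the model of \cite{SOBP97}, one inhibitor keeps the spot confined and the other, which lags behind, propels it. Here the coupling between the two components only has to stabilize the spot. The additional degree of freedom needed for propulsion lies in the profile, as the relative displacement of two concentric layers.

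\medskip\noindent
{\bf The nature of the examples.} The reaction terms are constructed for the purpose. The spots travel slowly, and the proof gives no bound on the degree of the polynomials. Theorem \ref{t:main} shows that there is no obstruction in the number of components, the dimension or the diffusion coefficients. It does not decide whether a given model has stable traveling spots.

\subsection{Projects}

{\bf Classical models.} The predictions of \cite{Pis01} for the FitzHugh-Nagumo system and the observations of \cite{Mun15} for the Gray-Scott model remain unproved. By Theorem \ref{t:nonlin}, it would suffice to establish a profile and its spectral stability. A related question is the lowest degree for which Theorem \ref{t:main} holds.

\medskip\noindent
{\bf Collisions.} Condition (\ref{e:apart}) excludes spots that meet. Since the spots of Theorem \ref{t:ex} are slow and the spectrum at their bifurcation is known, the family (\ref{e:Fmu}) is a natural setting in which to study reflection and bound states by the methods of \cite{EMN06}.

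\appendix

\section{Two lemmas on linear operators}
\label{a:lin}

Both lemmas are of a standard nature.

\begin{lemma}
\label{l:decay}
Let $J(x)$ be continuous and converge to a stable background $J_\infty$ as $|x| \to \infty$. Let $c \in \RR$ and $\Re \la \geq 0$. Then $\mathcal{T} = D\Delta + c\,\partial_1 + J - \la$ is Fredholm of index $0$, both on $X$ and on $L^2$. If $w \in Y$ and $\mathcal{T}w$ decays exponentially, then so does $w$.
\end{lemma}

\noindent
For a traveling spot we apply this with $J = \int_0^1 \bF'(t\Phi)\,dt$ and $\la = 0$.

\medskip\noindent
{\bf Proof.} Let $\mathcal{T}_\infty$ be $\mathcal{T}$ with $J$ replaced by $J_\infty$. Its symbol $-(k \cdot k) D + ick_1 + J_\infty - \la$ is invertible for all $k \in \RR^n$, and by ellipticity also for $k$ in a complex strip around $\RR^n$. Hence $\mathcal{T}_\infty^{-1}$ is convolution with a kernel $\Gamma$ such that $e^{\eta|x|}\Gamma \in L^1$ for small $\eta > 0$. Since $J - J_\infty$ is relatively compact, $\mathcal{T}$ is Fredholm of index $0$. Next, write $w = \Gamma * [\mathcal{T}w - (J - J_\infty)w]$. The bounded weights $m_R(x) = e^{\eta \min\{|x|,R\}}$ satisfy $m_R(x) \leq m_R(x') e^{\eta|x-x'|}$. Since $J - J_\infty$ is small outside a ball, we obtain for small $\eta$ that $\|m_R w\|_X \leq C + \frac12 \|m_R w\|_X$, with $C$ independent of $R$. Now let $R \to \infty$. \hfill $\Box$

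\medskip
Let $\Omega_1$ and $\Omega_2$ each be a finite union of shells $\{a<r<b\}$, $0<a<b<\infty$, with disjoint closures. A {\it barrier} for $\Omega_i$ is a smooth function $W_i(r) \geq 0$ that vanishes exactly on $\overline{\Omega_i}$ and equals $1$ for small and for large $r$. For a bounded matrix function $J^0(r)$, let
\[
\A_M = \Delta + J^0 - M\, {\rm diag}(W_1,W_2) \quad \mbox{on } L^2(\RR^n)^2 .
\]
Let $\A_\infty$ be $\Delta + J^0$ on $L^2(\Omega_1) \oplus L^2(\Omega_2)$, with the $i$-th equation posed on $\Omega_i$ under Dirichlet conditions. We extend its resolvent by $0$ to $L^2(\RR^n)^2$.

\begin{lemma}
\label{l:barrier}
If $\la \notin \sigma(\A_\infty)$, then $\la \notin \sigma(\A_M)$ for large $M$, and $(\la - \A_M)^{-1} \to (\la - \A_\infty)^{-1}$ in norm as $M \to \infty$. This holds locally uniformly in $\la$ and $J^0 \in L^\infty$. In particular, spectral projections for bounded contours that avoid $\sigma(\A_\infty)$ converge in norm and eventually have constant rank. The same is true within each sector, and for scalar operators.
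\end{lemma}

\noindent
{\bf Proof.} Let $T_M$ be the resolvent for $J^0 = 0$ and $\la = 1$. Let $g_M$ converge weakly to $g$ in $L^2$ along a sequence $M \to \infty$, and put $w_M = T_M g_M$. Then $w_M$ is bounded in $H^1$, and $\int W_i |w_{M,i}|^2 dx \leq C/M$. By Rellich's theorem, and since $W_i = 1$ for large $r$, a subsequence converges in $L^2$ and weakly in $H^1$. The $i$-th component of the limit vanishes outside $\overline{\Omega_i}$, so it lies in $H_0^1(\Omega_i)$. Testing the equation with functions in $H_0^1(\Omega_i)$ identifies the limit as $T_\infty g$. As $T_\infty$ is compact, also $T_\infty g_M \to T_\infty g$. It follows that $\|T_M - T_\infty\| \to 0$. In general,
\[
(\la - \A_M)^{-1} = \left[ 1 - T_M(J^0 + 1 - \la) \right]^{-1} T_M
\]
whenever the bracket is invertible. For $M = \infty$ the bracket is a compact perturbation of the identity, and it is injective if $\la \notin \sigma(\A_\infty)$. The statements follow, since all operators involved leave the sectors invariant. \hfill $\Box$

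\end{document}
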